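# Doped CaB₆: a rigorous ceiling on the Curie temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** CaB₆ is a semiconductor, and the high-temperature ferromagnetism reported on La doping has been ascribed to the donated electrons. Existing estimates of their Curie temperature rest on approximations. We prove an upper bound for the effective-mass Hamiltonian with the full long-range Coulomb interaction. In any donor background of density at most $n$, neither magnetic nor superconducting order survives above $\max(5T_F,\,2\hbar\omega_p/k_B)$, where $T_F$ and $\omega_p$ are the Fermi temperature and plasma frequency at density $n$. This includes the three-dimensional electron gas at every coupling strength. We also obtain bounds for point donors and for a tight-binding impurity band. With the parameters of CaB₆, ferromagnetism of a low-density electron gas ($r_s\ge20$) is confined below 140 K. At optimal doping the bound lies above the reported Curie temperature.

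---

Weak ferromagnetism with a Curie temperature $T_c$ of 600–900 K was reported in Ca$_{1-x}$La$_x$B$_6$ for $x$ of one percent and less [1,2]. This raised two questions. The first concerns the host. Tromp *et al.* [3] answered it with a $GW$ calculation giving a band gap of 0.8 eV, and photoemission also shows a semiconducting gap [4]. The second is how high $T_c$ can be when so few electrons are added to such a host.

Ceperley [5] and Ortiz *et al.* [6] considered the polarized phase of a dilute electron gas, although later Monte Carlo work finds no ferromagnetic fluid ground state [7]. Tromp *et al.* placed the magnetism in the La impurity band, close to a Mott transition, and left the estimation of $T_c$ as the next task. Edwards and Katsnelson [8] argued from Stoner theory that a narrow impurity band can order at high temperature if the moment is concentrated in a small part of the sample. Meanwhile Fe and Ni were found on the crystals, so at least part of the signal is extrinsic [9].

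None of these theories bounds $T_c$. Theorems of Mermin–Wagner type apply only in one and two dimensions [10]. Ginibre's convergent expansion in exchange cycles [11] requires short-range forces, and its counterparts for the quantum plasma are formal [12]. Rigorous asymptotics of the free energy [13] have error terms that leave room for a small polarization. Cycle estimates do bound the condensation temperature of repulsive bosons [14], but they use positive path weights and a known fugacity. For electrons the weights alternate in sign, and the local fugacity depends on an unknown electrostatic potential. To our knowledge it has not been proved that the three-dimensional Coulomb electron gas is paramagnetic above any finite temperature.

The purpose of this paper is to give such a proof, with explicit constants. We express the magnetization through exchange cycles, as Aizenman and Lieb did [15], and control the signs by Hölder's inequality for traces. The fugacity is bounded by a maximum principle. For classical charges that idea goes back to Lieb and was developed by Thoma [16]; here it is extended to fermions by an induction on the number of mobile electrons. We do not recalculate the gap, and we take the band parameters from Ref. [3].

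We set $\hbar=k_B=1$ and $\beta=1/T$, and write $\alpha>0$ for the squared electron charge divided by the dielectric constant. The Hamiltonian of $N$ conduction electrons in $\mathbb R^3$ is

$$
H=\sum_{i}\big[K_i+V(x_i)-U(x_i)-h\sigma_i\big]+\sum_{i<j}\frac{\alpha}{|x_i-x_j|}. \tag{1}
$$

Each electron has a conserved label $s$, consisting of its valley and its spin $\sigma=\pm1$. There are $g\ge2$ labels, and we write $\xi=(x,s)$. The kinetic energy $K$ has principal masses $m_1,m_2,m_3$, along axes that may depend on the valley. Their geometric mean is $m$, their harmonic mean is $m_o\le m$, and the smallest is $m_-$. The Zeeman energy is $h$, and averages are canonical.

The potential $V$ is continuous, grows at least quadratically at infinity, and satisfies

$$
\nabla^2V\le4\pi\alpha n \tag{2}
$$

as a distribution. Thus it is produced by positive charge of density at most $n$. The uniform background, $V=2\pi\alpha n|x|^2/3$, is one example. A sample of any shape and doping profile, placed in an arbitrarily weak harmonic trap, is another.

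The term $U\ge0$ is the short-range attraction of the donors. We assume that it is in the Kato class [17] and that, in each valley, the kernel of $e^{-t(K-U)}$ obeys

$$
k_t(x,x')\le Ae^{Bt}\Big(\frac{m}{2\pi t}\Big)^{3/2}e^{-m_-|x-x'|^2/4t} \tag{3}
$$

with $A\ge1$ and $B\ge0$. For $U=0$ we have $A=1$ and $B=0$. We verify (3) for point donors below. Finally, define

$$
T_F=\frac{(6\pi^2n/g)^{2/3}}{2m},\qquad \omega_p^2=\frac{4\pi\alpha n}{m_o},\qquad \lambda^2=\frac{2\pi\beta}{m},
$$

$$
q=\max\big\{(5T_F/T)^{3/2},\ (2\omega_p/T)^3\big\}.
$$

**Theorem 1.** *Suppose that*

$$
qAe^{2\beta(B+|h|)}\le1. \tag{4}
$$

*Then, for every $N$, the spin density $\mu=\rho_\uparrow-\rho_\downarrow$ and the reduced density matrices $\gamma_p=\langle\psi^\dagger(\xi_1')\cdots\psi^\dagger(\xi_p')\psi(\xi_p)\cdots\psi(\xi_1)\rangle$ satisfy*

$$
|\mu(x)|\le\frac{2g}{3\lambda^3}\,\beta|h|,\qquad
|\gamma_p|\le\sum_{\pi\in S_p}\prod_{i=1}^pG(\xi_i,\xi'_{\pi(i)}), \tag{5}
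$$

*where $G(\xi,\xi')=4\lambda^{-3}\delta_{ss'}\exp(-0.8\sqrt{m_-T}\,|x-x'|)$.*

The proof compares the system with one in which some electrons are frozen. For a list $Y$ of at most $N$ points, let $H(Y)$ be obtained from (1) by fixing $|Y|$ electrons at those points and deleting their $K$, $U$ and $h$ terms. They keep $V$ and all their Coulomb interactions. Let $Z(Y)$ be the fermionic partition function of $H(Y)$, taken to be zero if two points coincide. The physical partition function is $Z=Z(\emptyset)$. The central step is to show that

$$
Z(Y\cup y)\le\zeta\,Z(Y),\qquad \zeta=2q/5, \tag{6}
$$

for all $y$ and all $Y$ with $|Y|<N$.

We first deal with the signs. Single out $\ell$ of the mobile electrons of $H(Y)$ and treat them as distinguishable. The kernel of $e^{-\beta H(Y)}$ in their coordinates is an operator $E(\boldsymbol\xi,\boldsymbol\xi')$ on the antisymmetric space of the other mobile electrons. Its trace norm satisfies

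$$
\|E(\boldsymbol\xi,\boldsymbol\xi')\|_1\le\sup_{|Y'|=\ell}Z(Y\cup Y')\,\prod_{j=1}^{\ell}\delta_{s_js_j'}e^{\beta h\sigma_j}k_\beta(x_j,x_j'). \tag{7}
$$

To see this, separate the terms $K-U-h\sigma$ of the $\ell$ electrons from the rest of $H(Y)$, and apply Trotter's formula with $J$ time slices. The separated terms give a positive weight to the intermediate positions $Y_1,\dots,Y_J$ of these electrons. The total weight is the product in (7). The other terms give the operator $\prod_{j=1}^Je^{-\beta H(Y\cup Y_j)/J}$. By Hölder's inequality, $\|O_1\cdots O_J\|_1\le\prod_j(\mathrm{Tr}|O_j|^J)^{1/J}$ [18], its trace norm is at most $\prod_jZ(Y\cup Y_j)^{1/J}$. This proves (7) for finite $J$. The bound survives as $J\to\infty$ because the trace norm is lower semicontinuous under weak limits. It holds pointwise because the heat kernels of these Hamiltonians are continuous [17].

Now number the mobile electrons $0,\dots,M$. Let $f_0$ be a function of their coordinates, symmetric in electrons $1,\dots,M$, and let $f_i$ be the same function with $0$ and $i$ interchanged. Write the fermionic trace as a sum over permutations, and sort these by the length $\ell$ of the cycle containing electron 0. The other members of that cycle can be chosen in $M!/(M+1-\ell)!$ ways. The remaining permutations antisymmetrize the remaining electrons. Hence

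$$
\mathrm{Tr}\Big[\sum_if_i\,e^{-\beta H(Y)}\Big]=\sum_{\ell=1}^{M+1}(-1)^{\ell-1}L_\ell, \tag{8}
$$

$$
L_\ell=\int d\xi_0\cdots d\xi_{\ell-1}\,\mathrm{Tr}\big[f_0\,E(\xi_0,\dots,\xi_{\ell-1};\,\xi_1,\dots,\xi_{\ell-1},\xi_0)\big].
$$

If $|f_0|\le\theta(x_0)$, then (7), the semigroup property of $k_t$, and (3) give

$$
|L_\ell|\le\frac{g}{\lambda^3}\Big(\int\theta\Big)\frac{Ae^{\ell\beta(B+|h|)}}{\ell^{3/2}}\,\sup_{|Y'|=\ell}Z(Y\cup Y'). \tag{9}
$$

We next use the special form of the Coulomb interaction. Fix $Y$ with distinct points; otherwise both sides of (6) vanish. The function $y\mapsto Z(Y\cup y)$ is continuous and bounded by a multiple of $e^{-\beta V(y)}$, so it attains a maximum $Z_*$. Take a maximizing point as the origin. Let $\Gamma$ be the Gibbs state of $H(Y\cup0)$, and let $\rho$ be the density of its $M$ mobile electrons. Moving the last frozen electron from $0$ to $x$ changes the mean energy in $\Gamma$ by $w(x)=\phi(x)-\phi(0)$, where

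$$
\phi(x)=V(x)+\sum_{y\in Y}\frac{\alpha}{|x-y|}+\alpha\int\frac{\rho(x')\,d^3x'}{|x-x'|}.
$$

The Peierls–Bogoliubov inequality gives $Z(Y\cup x)\ge Z_*e^{-\beta w(x)}$. Since $Z_*$ is the maximum, $w\ge0$ everywhere. On the other hand, $\nabla^2w\le4\pi\alpha(n-\rho)$ by (2). By Newton's theorem, the mean of $w$ over the sphere $|x|=R$ therefore obeys

$$
0\le\bar w(R)\le\alpha\int(n-\rho)\Big(\frac1{|x|}-\frac1R\Big)_+d^3x\le\frac{2\pi}{3}\alpha nR^2. \tag{10}
$$

Equation (10) limits the electron density near the origin. It gives $\int\rho u\le n\int u$ for $u=(1/r-1/R)_+$, where $r=|x|$, and so for every positive superposition of such functions. These include $u=F(r)/r$ with $F$ convex and decaying rapidly, because

$$
\frac{F(r)}r=\int_0^\infty RF''(R)\Big(\frac1r-\frac1R\Big)_+dR .
$$

To dominate a Gaussian, take $F=re^{-r^2/2}$ for $r\ge\sqrt3$, and continue it to smaller $r$ by its tangent $e^{-3/2}(3\sqrt3-2r)$. The function $re^{-r^2/2}$ is concave below $\sqrt3$ and convex above. So $F$ is convex and $u\ge e^{-r^2/2}$. The ratio of the volume integrals of these two functions is $7\sqrt{3/(2\pi)}\,e^{-3/2}+\mathrm{erfc}\sqrt{3/2}<1.17$. By scaling, every isotropic Gaussian $\theta>0$ centred at the origin satisfies

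$$
\int\rho\,\theta\le1.17\,n\int\theta. \tag{11}
$$

We choose $\theta(x)=\theta(0)e^{-|x|^2/2d^2}$ with

$$
d^2=\frac{0.6\,T}{m_o\omega_p^2},\qquad \frac g{\lambda^3}\int\theta=\frac{12}{q}. \tag{12}
$$

Condition (4) implies $q\le1$. Also $n\lambda^3/g=(4/(3\sqrt\pi))(T_F/T)^{3/2}$. The definition of $q$ then yields

$$
2\pi\beta\alpha nd^2=0.3,\qquad \frac{\beta}{m_od^2}\le\frac{q^{2/3}}{2.4},\qquad n\int\theta\le\frac{16}{\sqrt{125\pi}}<0.81,
$$

$$
\theta(0)=\frac{12}{gq}\Big(\frac{\beta}{md^2}\Big)^{3/2}\le\frac{6}{2.4^{3/2}}<1.62. \tag{13}
$$

We now release the electron frozen at the origin. In (8) take

$$
f_i=\theta(x_i)\,e^{-X/e},\qquad X=\sum_{j=0}^M\theta(x_j),
$$

where $e=2.718\ldots$ Then $0<f_0\le\theta(x_0)$, and $\sum_if_i=Xe^{-X/e}\le1$. Consequently

$$
Z(Y)\ge L_1-\sum_{\ell\ge2}|L_\ell|. \tag{14}
$$

In $L_1$, electron 0 is distinguishable from the others. The Golden–Thompson inequality, $\mathrm{Tr}\,e^{-P}e^{-Q}\ge\mathrm{Tr}\,e^{-P-Q}$ for operators bounded below [18], gives $L_1\ge\mathrm{Tr}\exp[\ln f_0-\beta H(Y)]$. Apply the Gibbs variational principle with trial states $\tau\otimes\Gamma$, and optimize over the one-electron state $\tau$. The result is

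$$
L_1\ge Z_*\,e^{-\frac1e\int\rho\theta}\;\mathrm{Tr}\,e^{-\beta(K-U-h\sigma)-\Psi},\qquad \Psi=\beta w-\ln\theta+\theta/e. \tag{15}
$$

Since $U\ge0$ and $\cosh\beta h\ge1$, dropping $U$ and $h$ can only lower this one-electron trace.

For each label $s$ we estimate what remains by Feynman's centroid method [19]. Write a closed Brownian path as its centroid $z$ plus a fluctuation $\eta_t$. At each time, $\eta_t$ is Gaussian with variance $\beta/12m_j$ along principal axis $j$, and

$$
\mathrm{Tr}\,e^{-\beta K-\Psi}=\lambda^{-3}\int d^3z\;\mathbb E\exp\Big[-\frac1\beta\int_0^\beta\Psi(z+\eta_t)\,dt\Big].
$$

Apply Jensen's inequality, sampling $z$ from the centred Gaussian with variances $d^2-\beta/12m_j$. These are positive by (13). The sum $z+\eta_t$ is then an isotropic Gaussian of variance $d^2$ per axis. Denoting its average by $\langle\cdot\rangle_d$, we obtain

$$
\mathrm{Tr}\,e^{-\beta K-\Psi}\ge\lambda^{-3}(2\pi e\,d^2)^{3/2}\,D\,e^{-\langle\Psi\rangle_d},\qquad D^2=\prod_j\Big(1-\frac{\beta}{12m_jd^2}\Big).
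$$

Here $D^2\ge1-\beta/(4m_od^2)\ge1-1/9.6$, so $D>0.946$. Because the average is isotropic, (10) and (13) give $\beta\langle w\rangle_d\le0.3$. Moreover, $\langle\ln\theta\rangle_d=\ln\theta(0)-3/2$ and $\langle\theta\rangle_d=2^{-3/2}\theta(0)$. Summing over the $g$ labels and inserting (11)–(13) into (15), we find

$$
L_1\ge\frac{12Z_*}{q}\times0.946\,\exp\Big[-0.3-\frac{1.62}{2^{3/2}e}-\frac{1.17\times0.81}{e}\Big]>0.40\,\frac{12Z_*}{q}. \tag{16}
$$

We can now prove (6) by downward induction on $|Y|$. For $|Y|=N-1$ there are no terms with $\ell\ge2$ in (14). For shorter lists, the induction hypothesis gives $Z(Y\cup Y')\le\zeta^{\ell-1}Z_*$ whenever $|Y'|=\ell$. For $\ell\ge2$, condition (4) implies

$$
Ae^{\ell\beta(B+|h|)}\zeta^{\ell-1}\le\big(\zeta Ae^{2\beta(B+|h|)}\big)^{\ell-1}\le(2/5)^{\ell-1}.
$$

Since $\sum_{\ell\ge2}(2/5)^{\ell-1}\ell^{-3/2}<0.19$, Eqs. (9), (14) and (16) give, in both cases,

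$$
Z(Y)\ge(0.40-0.19)\,\frac{12Z_*}{q}>\frac{Z_*}{\zeta}.
$$

This is (6). By iteration, $Z(Y)\le\zeta^{|Y|}Z$ for every $Y$.

To obtain (5), expand $\gamma_p$ in permutations as in (8). Starting from each $\xi_i$, follow the permutation until it reaches an external point $\xi'_{\pi(i)}$. This produces $p$ open chains, with lengths $\ell_i\ge1$ adding up to some $\ell\le N$. Their interior members can be chosen in $(N-p)!/(N-\ell)!$ ways. Together with the prefactor $1/(N-p)!$, this leaves exactly the antisymmetrizer of the other $N-\ell$ electrons. Each term is thus $\pm Z^{-1}\mathrm{Tr}\,E$, integrated over the interior points of the chains.

By (7), (6), (3) and (4), a chain of length $j$ with ends a distance $r$ apart contributes at most

$$
\delta_{ss'}\,\lambda^{-3}(2/5)^je^{-m_-r^2/4j\beta}.
$$

Write $(2/5)^j=(4/5)^j2^{-j}$, and use $j\ln2+m_-r^2/4j\beta\ge r\sqrt{m_-T\ln2}$. The sum over $j$ is then at most $G$.

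For the diagonal of $\gamma_1$, a chain of length $j$ depends on its spin only through the factor $e^{j\beta h\sigma}$. Subtracting the two spin directions and using $\sinh v\le ve^v$ gives

$$
|\mu(x)|\le\frac g{\lambda^3}\sum_{j\ge1}\frac{A\zeta^je^{j\beta B}}{j^{3/2}}\sinh(j\beta|h|)\le\frac{g\beta|h|}{\lambda^3}\sum_{j\ge1}(2/5)^j .
$$

This completes the proof of Theorem 1. ∎

The left side of (4) decreases with $T$. Let $T_*$ be the temperature at which it equals one for $h=0$. For $T>T_*$, condition (4) holds in all sufficiently weak fields. The magnetization then vanishes at least linearly with $h$, uniformly in $N$, so there is no spontaneous moment.

At $h=0$, the correlation $\langle S^+(x)S^-(x')\rangle$ is a sum of elements of $\gamma_2$ whose spin labels force $x$ to be paired with $x'$. It therefore decays exponentially, and by spin rotation symmetry so do all other components. This excludes antiferromagnetic and spiral order as well. Pair correlations also decay exponentially by (5), which excludes superconductivity. For $U=0$, in ordinary units,

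$$
k_BT_c\le\max\big(5k_BT_F,\ 2\hbar\omega_p\big). \tag{17}
$$

No weak-coupling assumption has been made. At $T=2\omega_p$, the ratio $\alpha n^{1/3}/T$ diverges as $n\to0$.

An impurity band requires discrete donors. Place finitely many unit charges anywhere, at least $2r_0$ apart. Let $V$ be the potential of these charges spread uniformly over balls of radius $r_0$, plus a weak trap. Then (2) holds with $n$ arbitrarily close to $3/(4\pi r_0^3)$. The remainder $U$ vanishes outside the balls. At distance $r<r_0$ from a donor it equals $\alpha(1/r-3/2r_0+r^2/2r_0^3)$, which lies between $0$ and $\alpha/r$.

To verify (3), let $x_t$ be the Brownian motion generated by $-K$, and let $C$ denote constants depending only on the mass ratios. Put $r_1=\min(r_0,\sqrt{t/m})$. Farther than $r_1$ from every donor, $U\le\alpha/r_1$. Over each ball of radius $r_1$, the integral of $U$ is at most $2\pi\alpha r_1^2$. These balls are disjoint, and $r_1$ is at most of the order of the width of the Gaussian density of $x_t$. The maxima of that density over the balls therefore add up to at most $C/r_1^3$. For any starting point it follows that

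$$
\mathbb E\,U(x_t)\le C\alpha\big(1/r_0+\sqrt{m/t}\,\big).
$$

Hence $\mathbb E\int_0^{t_0}4U\,dt\le1/2$ for a time $t_0$ with $1/t_0\le C(\alpha/r_0+m\alpha^2)$. Khasminskii's lemma [17] states that such a uniform bound implies $\mathbb E\exp\int_0^{t_0}4U\,dt\le2$. By the Markov property, the same expectation over a time $t$ is at most $2^{1+t/t_0}$.

Let $k^{(j)}$ be the kernel with $U$ replaced by $jU$. The Cauchy–Schwarz inequality in the Feynman–Kac formula gives $(k^{(j)})^2\le k^{(2j)}k^{(0)}$. Therefore

$$
k^{(2)}_t(x,x')\le\sup_x\int k^{(2)}_{t/2}(x,z)^2\,d^3z\le\Big(\frac m{\pi t}\Big)^{3/2}2^{1+t/2t_0}.
$$

Using $k^{(1)}\le(k^{(2)}k^{(0)})^{1/2}$, we obtain (3) with $A=2^{5/4}$ and $B=\ln2/(4t_0)$. An attractive central-cell correction in the Kato class changes only $t_0$.

With the Bohr radius $a_H=1/(m\alpha)$, Theorem 1 now gives

$$
T_c\le\frac{Cn^{2/3}}{m}\quad\big(n^{1/3}a_H\ge\tfrac14\big),\qquad
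T_c\le\frac{Cm\alpha^2}{\ln(1/na_H^3)}\quad\big(n^{1/3}a_H<\tfrac14\big). \tag{18}
$$

In the first case, which is the metallic side of Mott's criterion, both $B$ and $\omega_p$ are at most $Cn^{2/3}/m$. In the second, put $\nu=na_H^3$ and $T=C_1m\alpha^2/\ln(1/\nu)$. For large $C_1$ we have $e^{2\beta B}\le\nu^{-1/2}$ and $q\le CC_1^{-3/2}\nu\ln^3(1/\nu)$, so (4) holds.

The second bound in (18) falls only slowly with dilution. When the impurity band is narrow enough for a tight-binding description, a simpler argument ties $T_c$ to the hopping. It is related to high-temperature expansions for lattice fermions [20] and to a recent random-walk estimate of the Mott gap [21]. Consider

$$
H=\sum_{a\ne b}t_{ab}\,c_a^\dagger c_b+W
$$

on finitely many spin orbitals, where $W$ is any real function of the occupation numbers. It may contain random binding energies, a Hubbard interaction and long-range Coulomb terms. Let $\bar t=\max_a\sum_b|t_{ab}|$, and let $|t|$ be the matrix with entries $|t_{ab}|$.

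**Theorem 2.** *For $T>\bar t$, put $\mathcal R=\sum_{j\ge0}(\beta|t|)^j$. Then, for distinct orbitals,*

$$
|\langle c_a^\dagger c_b\rangle|\le\mathcal R_{ab},\qquad
|\langle c_a^\dagger c_{a'}^\dagger c_{b'}c_b\rangle|\le\mathcal R_{ab}\mathcal R_{a'b'}+\mathcal R_{ab'}\mathcal R_{a'b}.
$$

To prove this, call the observable $O$ and expand $\mathrm{Tr}\,Oe^{-\beta H}$ in the hopping. Each term defines a directed multigraph. Keep fixed the components that contain the orbitals of $O$, with vertex set $S$, and sum over everything else. This sum restores the Hamiltonian $H_S$ in which all hops touching $S$ are deleted. By Hölder's inequality, the result is at most $\mathrm{Tr}\,e^{-\beta H_S}$ times the product of $\beta|t_{ab}|$ over the fixed edges.

Since $H_S$ conserves every occupation number in $S$, the deleted hops have zero mean in its Gibbs state. The Peierls–Bogoliubov inequality thus gives $\mathrm{Tr}\,e^{-\beta H_S}\le\mathrm{Tr}\,e^{-\beta H}$. The same conservation laws require as many electrons to enter each orbital of $S$ as leave it, counting the action of $O$. By Euler's theorem, the fixed edges then form one walk from $a$ to $b$, or two walks from $\{a,a'\}$ to $\{b,b'\}$. Different multigraphs give different walks, and summing over all walks proves the theorem. ∎

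The rows of $\mathcal R$ sum to at most $(1-\beta\bar t)^{-1}$. In a spin-rotation-invariant model, the spin correlations are therefore summable. A transverse field is an additional hop between the two spin orbitals of a site, so the moment it induces is $O(h)$, uniformly in the size of the system. Hence

$$
k_BT_c\le\bar t, \tag{19}
$$

whatever $W$ may be. For nearest-neighbour hopping on a cubic lattice, $\bar t$ is half the bandwidth.

We return to CaB₆. Reference [3] gives electron masses 0.20, 0.20 and 0.48 at the three X points, so that $g=6$, and a dielectric constant of 5. At optimal doping, $n=7\times10^{19}\,$cm$^{-3}$ and $r_s\approx1.5$, these values give $T_F\approx1290$ K and $\hbar\omega_p/k_B\approx3240$ K. At this density and below, the ceiling (17) for a smooth background is approximately

$$
6500\ \mathrm K\times\big(n/7\times10^{19}\,\mathrm{cm}^{-3}\big)^{1/2}.
$$

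It is below 600 K for $n<6\times10^{17}\,$cm$^{-3}$. For $r_s\ge20$, where the dilute gas was proposed to polarize [6], it is below 140 K. That mechanism cannot reach room temperature with these parameters, whatever the ground state of the gas turns out to be. By (19), a Hubbard model of the La band can order at 600 K only if its hopping sum exceeds 50 meV, however large the interaction. Direct exchange between different impurity orbitals is not included in $W$, so this does not contradict Ref. [8].

At optimal doping the ceiling exceeds the reported $T_c$ by about an order of magnitude. Our results therefore do not decide the origin of the magnetism in those samples. They also assume a bounded local donor density, and they leave out phonons, valence-band holes and spin–orbit coupling. Within these limits they apply to any doped semiconductor described by (1), and they turn its band masses, dielectric constant and donor arrangement into an upper limit on the operating temperature of a carrier-induced ferromagnet.

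---

[1] D. P. Young *et al.*, Nature **397**, 412 (1999).

[2] H. R. Ott *et al.*, Physica B **281–282**, 423 (2000).

[3] H. J. Tromp, P. van Gelderen, P. J. Kelly, G. Brocks and P. A. Bobbert, Phys. Rev. Lett. **87**, 016401 (2001).

[4] J. D. Denlinger *et al.*, Phys. Rev. Lett. **89**, 157601 (2002).

[5] D. Ceperley, Nature **397**, 386 (1999).

[6] G. Ortiz, M. Harris and P. Ballone, Phys. Rev. Lett. **82**, 5317 (1999).

[7] M. Holzmann and S. Moroni, arXiv:1910.06554; S. Azadi and N. D. Drummond, arXiv:2201.08743.

[8] D. M. Edwards and M. I. Katsnelson, arXiv:cond-mat/0605495.

[9] K. Matsubayashi *et al.*, Nature **420**, 143 (2002); M. C. Bennett *et al.*, arXiv:cond-mat/0306709.

[10] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992); D. Loss, F. L. Pedrocchi and A. J. Leggett, Phys. Rev. Lett. **107**, 107201 (2011).

[11] J. Ginibre, J. Math. Phys. **6**, 238 (1965); **6**, 252 (1965).

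[12] D. C. Brydges and Ph. A. Martin, arXiv:cond-mat/9904122.

[13] R. Seiringer, arXiv:math-ph/0601051.

[14] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009); P. T. Nam, T. T. Nguyen, I. Stuhl and Y. Suhov, arXiv:2611.21916.

[15] M. Aizenman and E. H. Lieb, Phys. Rev. Lett. **65**, 1470 (1990).

[16] E. Thoma, arXiv:2210.05902 and arXiv:2501.02733. For Lieb's argument see S. Serfaty, arXiv:2407.21194, Sec. 5.3.

[17] B. Simon, Bull. Amer. Math. Soc. **7**, 447 (1982).

[18] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005); M. B. Ruskai, Commun. Math. Phys. **26**, 280 (1972).

[19] R. P. Feynman and A. R. Hibbs, *Quantum Mechanics and Path Integrals* (McGraw-Hill, 1965), Chaps. 10 and 11.

[20] D. Ueltschi, J. Stat. Phys. **95**, 693 (1999); M. Kliesch *et al.*, Phys. Rev. X **4**, 031019 (2014).

[21] *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.
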